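\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\e}{\mathsf e}
\newcommand{\A}{\mathsf A}
\newcommand{\St}{\mathsf S}
\newcommand{\Lo}{\mathcal L}

\title{The exceptional exponents for superharmonicity at singularities\\ of the supercritical polyharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(m\geq2\), \(n>2m\) and \(p>\frac{n+2m}{n-2m}\). We determine the exponents for which all positive solutions of \((-\Delta)^mu=K(x)u^p\), for all positive Lipschitz coefficients \(K\), are super-polyharmonic near a nonremovable isolated singularity. This holds if and only if \(\frac{2m(p+1)}{p-1}\) is not an integer, that is, if and only if \(p\) is not the critical exponent of a lower dimension. No growth, energy, sign or symmetry condition is assumed. In the nonintegral case we prove \(u\geq c|x|^{-\frac{2m}{p-1}}\) for \(m=2\), and the same bound up to a power of \(|\log|x||\) for \(m\geq3\). For \(m=2\) and \(p\) below the critical exponent of dimension \(n-1\), we also prove the matching upper bound. In the integral case we construct, with \(K\) arbitrarily \(C^1\)-close to one, singular solutions that concentrate along a subspace and are not superharmonic.
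\end{abstract}

\section{Introduction and main results}\label{sec:intro}

How a positive solution of \(-\Delta u=u^p\) behaves near an isolated singularity depends on the position of \(p\) relative to the Sobolev exponent. A nonremovable singularity has the exact order \(|x|^{-\frac2{p-1}}\) when \(\frac n{n-2}<p<\frac{n+2}{n-2}\), by Gidas and Spruck \cite{GS}, and when \(p=\frac{n+2}{n-2}\), by Caffarelli, Gidas and Spruck \cite{CGS}. For larger \(p\), Bidaut-V\'eron and V\'eron \cite{BVV} described the solutions that are assumed to satisfy the corresponding upper bound.

In higher order, even the signs of the intermediate Laplacians have to be proved. We consider
\begin{equation}\label{eq:main}
 (-\Delta)^mu=K(x)u^p\quad\text{in }\B_1\setminus\{0\},\qquad u\in C^{2m}(\B_1\setminus\{0\}),\quad u>0,
\end{equation}
where \(m\geq2\), \(n>2m\), \(\B_r=\B_r(0)\subset\R^n\), and \(K\) is a positive Lipschitz function on \(\B_1\). The model case is \(K\equiv1\). The singularity is called removable if \(u\) has a \(C^{2m}\) extension to \(\B_1\). The question is whether a nonremovable singularity forces
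\begin{equation}\label{eq:target}
 (-\Delta)^ju>0\quad\text{in }\B_{r_0}\setminus\{0\},\qquad j=1,\ldots,m-1,
\end{equation}
for some \(r_0>0\). This property, local super-polyharmonicity, is the hypothesis under which Jin and Xiong \cite{JX} extended the theorem of \cite{CGS} to higher order.

For \(K\equiv1\), much is known up to the critical exponent. Huang, Li and Yang \cite{HLY} proved \eqref{eq:target} for \(\frac n{n-2m}<p<\frac{n+2m}{n-2m}\). At \(p=\frac{n+2m}{n-2m}\), Huang, Li and Pu \cite{HLP} showed that \eqref{eq:target} is equivalent to \(\liminf_{x\to0}u>0\). They also constructed solutions with \(m=2\) for which it fails, as did Wei, Yang and Yang \cite{WYY} independently.

The supercritical range has remained open. The proof in \cite{HLY} starts from the universal bound \(u\leq C|x|^{-\frac{2m}{p-1}}\), obtained from a Liouville theorem that is false for supercritical \(p\). The proof in \cite{HLP} rests, through \cite{JX}, on conformal invariance. The only supercritical result for nonradial solutions of \eqref{eq:main} that we know is due to Wu (see the account in \cite[Section~1]{HLY}). It concerns \(m=2\), takes \(p\) close to the critical exponent, and assumes the upper bound.

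One might expect the failure at the critical exponent to persist above it. We show that it can recur only at finitely many exponents. From now on,
\begin{equation}\label{eq:exponents}
 p>\frac{n+2m}{n-2m},\qquad \alpha=\frac{2m}{p-1},\qquad \kappa=\frac{2m(p+1)}{p-1}\in(2m,n).
\end{equation}
Thus \(p=\frac{\kappa+2m}{\kappa-2m}\) is the critical exponent of the real dimension \(\kappa\).

\begin{theorem}\label{thm:lower}
Suppose that \(\kappa\) is not an integer, and let \(u\) satisfy \eqref{eq:main} with a nonremovable singularity at zero. Then there are \(c,r_0>0\) such that
\begin{equation}\label{eq:lower}
 (-\Delta)^ju(x)\geq c\,|x|^{-\alpha-2j}\bigl|\log|x|\bigr|^{-\gamma},\qquad 0<|x|<r_0,\quad j=0,\ldots,m-1,
\end{equation}
where \(\gamma=\gamma(n,m,p)\geq0\), and \(\gamma=0\) if \(m=2\). In particular, \eqref{eq:target} holds.
\end{theorem}

The power of \(|x|\) is optimal, since a multiple of \(|x|^{-\alpha}\) solves \eqref{eq:main} with \(K\equiv1\). The condition on \(\kappa\) is necessary.

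\begin{theorem}\label{thm:counter}
Suppose that \(\kappa\) is an integer, and let \(\varepsilon>0\). There exist a positive \(K\in C^1(\B_1)\) with \(\|K-1\|_{C^1}<\varepsilon\) and a solution \(u\) of \eqref{eq:main} such that
\[
 \liminf_{x\to0}u(x)=0,\qquad \limsup_{x\to0}u(x)=\infty,\qquad -\infty<\lim_{s\to0}(-\Delta u)(0,\ldots,0,s)<0.
\]
\end{theorem}

These theorems, together with \cite[Theorem~1.2]{HLY} for subcritical \(p\), give the following answer.

\begin{corollary}\label{cor:answer}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For supercritical \(p\), property \eqref{eq:target} holds at every nonremovable singularity, for every positive Lipschitz \(K\), if and only if \(\kappa\notin\mathbb Z\).
\item For \(K\equiv1\) and any \(p>\frac n{n-2m}\), it holds at every nonremovable singularity provided that \(p\neq\frac{k+2m}{k-2m}\) for \(k=2m+1,\ldots,n\).
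\end{enumerate}
\end{corollary}

For example, for \(\Delta^2u=u^p\) in dimension five, the exponent \(p=9\) of \cite{HLP,WYY} is the only \(p>5\) at which superharmonicity fails. For the biharmonic equation we also obtain the full Gidas--Spruck estimate between the critical exponents of dimensions \(n\) and \(n-1\).

\begin{theorem}\label{thm:two-sided}
Let \(m=2\) and \(\frac{n+4}{n-4}<p<\frac{n+3}{n-5}\), with no upper restriction if \(n=5\). If \(u\) satisfies \eqref{eq:main}, then either the singularity is removable, or
\[
 C^{-1}|x|^{-\frac4{p-1}}\leq u(x)\leq C|x|^{-\frac4{p-1}}\quad\text{near zero}.
\]
\end{theorem}

Singular sets of any shape can be treated in the variational setting. A nonnegative \(u\in H^m(\B_1)\cap L^{p+1}(\B_1)\) is a \emph{stationary solution} if it solves \((-\Delta)^mu=Ku^p\) in distributions and is critical for \(\int\frac12|D^mu|^2-\frac K{p+1}u^{p+1}\) under the variations \(u(x+tX(x))\), \(X\in C_c^\infty(\B_1;\R^n)\). Its singular set \(\Sigma\) consists of the points near which it is not essentially bounded.

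\begin{theorem}\label{thm:stationary}
Suppose that \(\kappa\) is not an integer. Let \(u\) be a stationary solution and \(d(x)=\operatorname{dist}(x,\Sigma)\). Every point of \(\Sigma\) has a neighborhood in which, off \(\Sigma\),
\[
 (-\Delta)^ju\geq c\,d^{-\alpha-2j}|\log d|^{-\gamma'},\qquad j=0,\ldots,m-1,
\]
with \(c>0\) and \(\gamma'=\gamma'(n,m,p)\).
\end{theorem}

As in \cite{JX,HLY,HLP}, the signs follow once \(u^p\) is known to have enough mass near the origin. The lower bound for the mass has three steps.

First, we prove that every solution of \eqref{eq:main} has finite energy, for every supercritical \(p\). Positivity implies that, up to lower-order terms, no direction carries more than the fraction \(\frac1\kappa\) of \(\int|D^mu|^2\), and this fixes the sign of the Pohozaev flux at the origin. The source of this inequality is the comparison of intervals on parallel lines introduced in the proof of the Lane--Emden conjecture \cite{OAI} and adapted to Riesz kernels in \cite{MW,Le}.

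Second, we prove an \(\varepsilon\)-regularity theorem. Exact monotonicity formulas are known for \(m=1\) \cite{Pac} and \(m=2\) \cite{DDWW}, but none is available for general \(m,n,p\). We use an approximate formula and show that its errors are summable over the scales.

Third, energy without mass produces a measure of positive finite \((n-\kappa)\)-dimensional density, which Marstrand's theorem excludes unless \(\kappa\) is an integer. This way of eliminating defect measures is known for second-order problems; see \cite{WW,FWZ}, which build on Lin's blow-up analysis \cite{Lin}. We need a version with polynomial dependence on the energy, because for \(m\geq3\) we control the rescaled energy only up to a logarithm.

The construction for Theorem~\ref{thm:counter} takes the quadratic background and the Taylor-subtracted potential from \cite{HLP,WYY}. Their arrays of bubbles are replaced by a single \(\kappa\)-dimensional bubble whose width varies along a subspace. The error in the core is absorbed into \(K\), a device used for critical equations in \cite{TZ,DY}. Since \(K\) is not constant in these examples, the case \(K\equiv1\) is left undecided at the \(n-2m-1\) supercritical exponents with \(\kappa\in\mathbb Z\).

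Section~\ref{sec:identities} collects the representation formula and the local identities. Section~\ref{sec:energy} proves finiteness of the energy, and Section~\ref{sec:regularity} shows that small mass implies regularity. Theorems~\ref{thm:lower}, \ref{thm:two-sided} and \ref{thm:stationary} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Integral representation and local identities}\label{sec:identities}

Put \(\sigma=n-\kappa>0\) and \(\theta=\frac1{n+2m}\). We shall use
\[
 \alpha p=\alpha+2m<n,\qquad \kappa=\alpha(p+1)=2m+2\alpha,\qquad \frac12-\frac1{p+1}=\frac p{p+1}-\frac12=\frac m\kappa.
\]
In Sections~\ref{sec:identities}--\ref{sec:proofs} we assume, after a dilation and a multiplication of \(u\) by a constant, that
\begin{equation}\label{eq:K}
 \tfrac12\leq K\leq2,\qquad |\nabla K|\leq1.
\end{equation}
These bounds are preserved by the rescalings \(u\mapsto r^\alpha u(x+r\,\cdot)\), \(r\leq1\). Constants \(c,C>0\) depend only on \(n,m,p\), and further dependence is shown by subscripts. Let \(G_j=c_{n,j}|x|^{2j-n}>0\) be the fundamental solution of \((-\Delta)^j\), and write \(G=G_m\), \(f=Ku^p\), \(\hat x=x/|x|\). With \(D^j\) the full tensor of derivatives of order \(j\), set
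\[
 \e=|D^mu|^2,\qquad \A_{ab}=D^{m-1}\partial_au\cdot D^{m-1}\partial_bu,\qquad \St=\e I-\kappa\A.
\]
Then \(\A\geq0\), \(\operatorname{tr}\A=\e\) and \(\operatorname{tr}\St=\sigma\e\). The quantities
\[
\begin{gathered}
 N(x,r)=r^{\alpha-n}\int_{\B_r(x)}u,\qquad M(x,r)=r^{\alpha p-n}\int_{\B_r(x)}u^p,\\
 E(x,r)=r^{-\sigma}\int_{\B_r(x)}(\e+u^{p+1})+N(x,r)^2,\qquad \Lo=E^{1-\theta}N^{2\theta}
\end{gathered}
\]
are scale invariant. They satisfy \(N^p\leq CM\), \(M\leq CE^{\frac p{p+1}}\) and \(N^2\leq\Lo\leq E\). In this section \(u\) is either a solution of \eqref{eq:main} or a stationary solution.

\begin{lemma}\label{lem:representation}
One has \(u^p\in L^1_{\rm loc}(\B_1)\), the equation holds in \(\B_1\) in distributions, and
\begin{equation}\label{eq:mass}
 N(x,r)+M(x,r)\leq C\quad\text{if }\B_{2r}(x)\subset\B_1.
\end{equation}
On any ball \(\B_r(x)\subset\B_1\) with \(M(x,r)<\infty\),
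\begin{equation}\label{eq:representation}
 u=G*(f\mathbf1_{\B_r(x)})+h,\qquad \Delta^mh=0,\qquad r^\alpha\sup_{\B_{r/2}(x)}|h|\leq C(N+M)(x,r).
\end{equation}
Consequently, for \(0<\vartheta\leq\frac12\),
\begin{equation}\label{eq:N-step}
 N(x,\vartheta r)\leq C\vartheta^\alpha N(x,r)+C\vartheta^{\alpha-n}M(x,r).
\end{equation}
\end{lemma}
\begin{proof}
Let \(\eta\) be a cutoff between \(\B_r(x)\) and \(\B_{2r}(x)\), and let \(l\geq\alpha p\) be an integer. If the equation holds in \(\B_{2r}(x)\), then \(\int u^p\eta^l\leq Cr^{-2m}\int u\eta^{l-2m}\), and H\"older's inequality gives \eqref{eq:mass}. For a solution of \eqref{eq:main}, we sum this bound over balls covering the dyadic annuli. Thus \(u^p\) is integrable near zero and \(\int_{\B_r}u\leq Cr^{n-\alpha}=o(r^{2m})\). A cutoff at the origin now extends the equation to \(\B_1\), so \eqref{eq:mass} holds for all the stated balls.

The function \(h\) is polyharmonic with \(r^{\alpha-n}\|h\|_{L^1(\B_r(x))}\leq N+CM\), which gives \eqref{eq:representation}. Integration over \(\B_{\vartheta r}(x)\) gives \eqref{eq:N-step}.
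\end{proof}

For a vector field \(X\) and \(w\in C^{2m}\), one of which has compact support, integration by parts gives
\begin{equation}\label{eq:rellich}
 \int(-\Delta)^mw\,X\cdot\nabla w=\int\Bigl(m\A:DX-\frac12\e\operatorname{div}X+\sum_{i=1}^{m-1}D^{i+1}X\star D^{m-i}w\star D^mw\Bigr).
\end{equation}
Here \(\A,\e\) are formed from \(w\), and \(\star\) denotes contractions with constant coefficients. Put
\[
 \mathcal R(\psi)=\sum_{i=1}^m\int|D^i\psi||D^{m-i}u||D^mu|.
\]
Testing the equation with \(\psi u\), and then with \(X\cdot\nabla u+\frac1{p+1}u\operatorname{div}X\), we obtain
\begin{align}
 \Bigl|\int\psi(\e-Ku^{p+1})\Bigr|&\leq C\mathcal R(\psi),\label{eq:equipartition}\\
 \Bigl|\int\St:DX\Bigr|&\leq C\int|X|u^{p+1}+C\mathcal R(DX).\label{eq:pohozaev}
\end{align}
For solutions of \eqref{eq:main} these hold when \(\psi,X\) are smooth with compact support in \(\B_1\setminus\{0\}\). For stationary solutions they hold with compact support in \(\B_1\), since stationarity is the identity that results from the test function \(X\cdot\nabla u\). The remainders are controlled by the Gagliardo--Nirenberg inequality
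\begin{equation}\label{eq:GN}
 \|u\|_{H^m(D)}\|u\|_{H^{m-1}(D)}\leq C\Bigl(\int_D\e+\|u\|_{L^1(D)}^2\Bigr)^{1-\theta}\|u\|_{L^1(D)}^{2\theta},
\end{equation}
which we use on the unit ball and on annuli whose radii and width are comparable to one.

Call a smooth nonincreasing function \(\phi\) on \([0,\infty)\) a \emph{profile} if \(\phi=1\) on \([0,\frac12]\) and \(\operatorname{supp}\phi\subset[0,1)\). Define
\[
 \Theta(x,r)=r^{-\sigma}\int\phi\Bigl(\frac{|y-x|}r\Bigr)\e(y)\,dy.
\]
Unless stated otherwise, one profile is fixed and the dependence of constants on it is suppressed.

\begin{lemma}\label{lem:monotone}
Let \(\B_R(x)\subset\B_1\) and \(E(x,R)<\infty\). Suppose that \eqref{eq:equipartition} and \eqref{eq:pohozaev} hold for \(\psi(y)=\phi(|y-x|/r)\) and \(X(y)=\psi(y)(y-x)\), for all \(r\leq R\). Then, for \(r\leq R\) and \(r_1<r_2\leq R\),
\begin{align}
 \exp(Cr_1)\Theta(x,r_1)&\leq\exp(Cr_2)\Theta(x,r_2)+C_\phi\int_{r_1}^{r_2}\Lo(x,r)\frac{dr}r,\label{eq:monotone}\\
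 E(x,r/2)&\leq C\Theta(x,r)+C_\phi\Lo(x,r),\label{eq:E-Theta}
\end{align}
with \(C\) independent of \(\phi\). If \(\B_{2R}(x)\subset\B_1\), then also
\begin{equation}\label{eq:log}
 E(x,r)\leq CE(x,R)+C\bigl(\log(2R/r)\bigr)^{1/\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Take \(x=0\). By \eqref{eq:GN}, \(\mathcal R(\psi)+\mathcal R(DX)\leq C_\phi r^\sigma\Lo\). Hence \eqref{eq:equipartition} gives \(r^{-\sigma}\int\psi u^{p+1}\leq2\Theta+C_\phi\Lo\), and \eqref{eq:E-Theta} follows. For a radial \(\psi\) with radial derivative \(\psi'\), and \(X=\psi y\),
\begin{equation}\label{eq:radial}
 \St:DX=\sigma\psi\e+|y|\psi'\,\St(\hat y,\hat y).
\end{equation}
Here \(\psi'\leq0\) and \(\St(\hat y,\hat y)\leq\e\), so
\[
 r\partial_r\Theta=-r^{-\sigma}\int(\sigma\psi+|y|\psi')\e\geq-r^{-\sigma}\int\St:DX\geq-Cr\Theta-C_\phi\Lo.
\]
This proves \eqref{eq:monotone}. Finally, by \eqref{eq:mass}, \eqref{eq:monotone} and \eqref{eq:E-Theta}, the finite number \(\bar E=\sup_{r\leq t\leq R}E(0,t)\) satisfies \(\bar E\leq CE(0,R)+C\log(2R/r)\bar E^{1-\theta}\). Young's inequality gives \eqref{eq:log}.
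\end{proof}

\section{Finiteness of the energy}\label{sec:energy}

The results of this section hold for every supercritical exponent.

\subsection{A directional inequality}

The proof of the next lemma is the interval comparison of \cite[Lemma~4.1]{OAI}; see also \cite{MW,Le}.

\begin{lemma}\label{lem:intervals}
Let \(g\geq0\) be Lipschitz with compact support, and let \(w=G*g\). Suppose that \(w\leq\Lambda g^{1/p}+B\) on \(\{g>0\}\), with constants \(\Lambda,B\geq0\). Then, for every unit vector \(\xi\),
\begin{equation}\label{eq:intervals}
 \int_{\R^n}\Bigl(\frac12|D^mw|^2+m|D^{m-1}\partial_\xi w|^2\Bigr)\leq\frac{p\Lambda}{p+1}\int g^{1+\frac1p}+B\int g.
\end{equation}
\end{lemma}
\begin{proof}
Let \(X=(x\cdot\xi)\xi\). Since \(|D^jw|=O(|x|^{2m-n-j})\) at infinity, \eqref{eq:rellich} applies. As \(\int gw=\int|D^mw|^2\) and \(\nabla G\) is odd, the left side of \eqref{eq:intervals} equals
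\begin{equation}\label{eq:double}
 \int g(w+X\cdot\nabla w)=\frac12\iint g(x)g(y)\,(2G+X\cdot\nabla G)(x-y)\,dx\,dy.
\end{equation}
Consider bounded intervals \(I,J\) on two distinct lines parallel to \(\xi\), with coordinates \(s=x\cdot\xi\), \(s'=y\cdot\xi\) and midpoints \(c_I,c_J\). On these lines \(G(x-y)=\Gamma(s-s')\), where \(\Gamma\) is smooth, even and decreasing on \([0,\infty)\). Integrating \(\partial_s[(s-c_I)\Gamma]+\partial_{s'}[(s'-c_J)\Gamma]\) gives
\[
 \frac{|I|}2\sum_{s\in\partial I}\int_J\Gamma\,ds'+\frac{|J|}2\sum_{s'\in\partial J}\int_I\Gamma\,ds
 =\iint_{I\times J}\bigl(2\Gamma+(s-s')\Gamma'\bigr)-(c_I-c_J)\Phi'(c_I-c_J),
\]
where \(\Phi=\Gamma*\mathbf1_{I-c_I}*\mathbf1_{J-c_J}\). A convolution of symmetric decreasing functions is symmetric decreasing, so \((c_I-c_J)\Phi'(c_I-c_J)\leq0\). The double integral is therefore at most the left side.

Write \(g=\int_0^\infty\mathbf1_{\{g>t\}}\,dt\) in both factors of \eqref{eq:double}, and decompose the trace of each superlevel set on each line into its component intervals. This is legitimate because \(|X\cdot\nabla G|\leq CG\). The comparison then bounds \eqref{eq:double} by
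\[
 \int_0^\infty\int_{\xi^\perp}\sum_I\frac{|I|}2\sum_{x\in\partial I}w(x)\,dz\,dt,
\]
where \(I\) runs over the components of \(\{g>t\}\cap(z+\R\xi)\). At their endpoints \(g=t\). Hence this expression is at most \(\int_0^\infty|\{g>t\}|(\Lambda t^{1/p}+B)\,dt\), which is the right side of \eqref{eq:intervals}.
\end{proof}

We localize this inequality with a polynomial loss.

\begin{lemma}\label{lem:direction}
Let \(u\) be a positive classical solution in \(\B_4\), with \(K\) as in \eqref{eq:K}. Let \(0<\delta\leq\frac12\), and suppose that \(|K-K(0)|\leq\delta\) in \(\B_1\). Then, for every unit vector \(\xi\),
\[
 \int_{\B_1}\St(\xi,\xi)\geq-C\int_{\B_1\setminus\B_{1-\delta}}\e-C\delta\int_{\B_1}\e-C\delta^{-C}.
\]
\end{lemma}
\begin{proof}
Choose \(\eta\in C_c^\infty(\B_1)\) with \(0\leq\eta\leq1\), \(\eta=1\) on \(\B_{1-\delta/2}\) and \(|D^i\eta|\leq C\delta^{-i}\). Set \(\zeta=\eta^n\), \(g=\zeta f\) and \(w=G*g\). By Lemma~\ref{lem:representation}, \(\int_{\B_2}(u+f)\leq C\) and \(G*(f\mathbf1_{\B_2})\leq u+C\) in \(\B_1\).

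If \(\eta(y)>(1+\delta)\eta(x)\), then \(\eta(y)\leq C\delta^{-2}|x-y|\), and so \(\zeta(y)G(x-y)\leq C\delta^{-2n}\). For all other \(y\), \(\zeta(y)\leq(1+C\delta)\zeta(x)\). Since \(\zeta\leq\zeta^{1/p}\), it follows that in \(\B_1\)
\[
 w\leq(1+C\delta)\zeta u+C\delta^{-2n}\leq(1+C\delta)K(0)^{-1/p}g^{1/p}+C\delta^{-2n}.
\]
We apply Lemma~\ref{lem:intervals}. By \eqref{eq:equipartition}, \eqref{eq:GN} and Young's inequality, the right side of \eqref{eq:intervals} is at most
\[
 (1+C\delta)\frac p{p+1}\int\zeta Ku^{p+1}+C\delta^{-2n}\leq\Bigl(\frac p{p+1}+C\delta\Bigr)\int_{\B_1}\e+C\delta^{-C}.
\]
The difference \(w-u\) is polyharmonic in \(\B_{1-\delta/2}\) and bounded in \(L^1\) there. Thus \(|D^m(w-u)|\leq C\delta^{-n-m}\) in \(\B_{1-\delta}\), and the left side of \eqref{eq:intervals} is at least
\[
 (1-\delta)\int_{\B_{1-\delta}}\Bigl(\frac12\e+m\A(\xi,\xi)\Bigr)-C\delta^{-C}.
\]
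The lemma follows from \((\frac p{p+1}-\frac12)\e-m\A(\xi,\xi)=\frac m\kappa\St(\xi,\xi)\).
\end{proof}

\subsection{The energy near the singular point}

\begin{proposition}\label{prop:finite}
Let \(u\) satisfy \eqref{eq:main}. Then \(\e+u^{p+1}\) is integrable near zero, and \eqref{eq:equipartition}, \eqref{eq:pohozaev} hold for \(\psi\in C_c^\infty(\B_1)\) constant near zero and \(X=\psi x\). In particular, Lemma~\ref{lem:monotone} applies at the origin, and
\begin{equation}\label{eq:origin-log}
 E(0,r)\leq C_u|\log r|^{1/\theta},\qquad 0<r\leq\tfrac12.
\end{equation}
\end{proposition}
\begin{proof}
Fix a small \(R>0\). Let \(0<\rho<R/4\), \(1\leq s<t\leq2\) and \(\tau=t-s\). Choose a smooth nondecreasing \(\chi\) that vanishes on \([0,s+\frac\tau2]\), equals one on \([t,\infty)\), and satisfies \(|\chi^{(i)}|\leq C\tau^{-i}\). Apply \eqref{eq:pohozaev} and \eqref{eq:radial} with
\[
 \psi(x)=\chi(|x|/\rho)\,\phi(|x|/2R),\qquad X=\psi x.
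\]
By \eqref{eq:equipartition}, \(\int|X|u^{p+1}\leq4R\int\psi\e+C\mathcal R(\psi)\), and the first term is absorbed when \(R\) is small. Let tildes refer to \(\tilde u=\rho^\alpha u(\rho\,\cdot)\), and put \(D=\{s<|x|<3\}\), \(\Psi=|x|\chi'(|x|)\geq0\). We obtain
\begin{equation}\label{eq:flux}
 \frac\sigma2\int\psi\e\leq C_u+\rho^\sigma\Bigl(-\int\Psi\,\tilde\St(\hat x,\hat x)+C\tau^{-m-1}\|\tilde u\|_{H^m(D)}\|\tilde u\|_{H^{m-1}(D)}\Bigr),
\end{equation}
where \(C_u\) accounts for the annulus \(R\leq|x|\leq2R\).

Let \(\delta=\varepsilon\tau^2\) with \(0<\varepsilon\leq\frac14\). For \(x\in\operatorname{supp}\Psi\), the ball \(\B_\delta(x)\) lies in \(D\), and \(\B_{4\delta}(x)\) avoids the origin. Apply Lemma~\ref{lem:direction} to \(\tilde u\), rescaled on \(\B_\delta(x)\), with \(\xi=\hat x\). Multiply by \(\Psi(x)/|\B_\delta|\) and integrate in \(x\). The boundary shell has relative volume at most \(n\delta\), and \(\Psi\hat x\otimes\hat x\) has Lipschitz norm at most \(C\tau^{-2}\). Therefore
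\[
 -\int\Psi\,\tilde\St(\hat x,\hat x)\leq C\varepsilon\int_D\tilde\e+C_\varepsilon\tau^{-C}.
\]
By \eqref{eq:mass} and \eqref{eq:GN}, the last term in \eqref{eq:flux} has the same bound. For a fixed small \(\varepsilon\), the function \(F(t)=\int_{t\rho<|x|<R}\e\) thus satisfies
\[
 F(t)\leq\tfrac12F(s)+C_u+C(t-s)^{-C},\qquad 1\leq s<t\leq2.
\]
Since \(F(1)<\infty\), we may iterate along \(t_j=1+a^j\), where \(a<1\) and \(a^{-C}<2\). This gives \(F(2)\leq C_u\) uniformly in \(\rho\), so \(\e\) is integrable near zero.

Now multiply a given \(\psi\), constant near zero, by a cutoff vanishing on \(\B_\rho\) and equal to one outside \(\B_{2\rho}\). By \eqref{eq:mass} and \eqref{eq:GN}, the terms of \eqref{eq:equipartition} and \eqref{eq:pohozaev} that contain derivatives of this cutoff are at most \(C_\psi(\int_{\B_{2\rho}}\e+\rho^\sigma)\), which tends to zero. Hence \(u^{p+1}\) is integrable near zero, and both inequalities pass to the limit.
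\end{proof}

\subsection{The biharmonic case}

For \(m=2\) the logarithm can be removed. The sign used below is the one behind the monotonicity formulas of \cite{DDWW,HLY}. Write \(\dot w=x\cdot\nabla w+\alpha w\).

\begin{proposition}\label{prop:biharmonic}
If \(m=2\) and \(u\) satisfies \eqref{eq:main}, then \(E(0,r)\leq C_u\) for \(r\leq\frac12\), and
\begin{equation}\label{eq:dissipation}
 \int_{\B_{1/4}}|x|^{-\sigma-2}\bigl(|\nabla\dot u|^2+|x|^{-2}\dot u^2\bigr)<\infty.
\end{equation}
\end{proposition}
\begin{proof}
For \(w\in C_c^4(\R^n\setminus\{0\})\), let \(\mathcal Q(w)=\int|x|^{-\sigma}\dot w\,\Delta^2w\). Write \(w=|x|^{-\alpha}v(s,\hat x)\) with \(s=\log|x|\). Then \(\mathcal Q(w)=\int_{\R\times\mathbb S^{n-1}}v_s\,Pv\), where \(P\) acts on the frequency \(\tau\) in \(s\) and on spherical harmonics of degree \(l\) by the factor
\[
 P_l(\tau)=\prod_{j=0}^1\Bigl(\mu_j^2-\bigl(\tfrac\sigma2+i\tau\bigr)^2\Bigr),\qquad \mu_j=l+\frac{n-4}2+2j>\frac\sigma2.
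\]
We have
\[
 -\tau\operatorname{Im}P_l(\tau)=\sigma\tau^2\bigl(\mu_0^2+\mu_1^2-\tfrac{\sigma^2}2+2\tau^2\bigr)\geq c\tau^2(1+l^2+\tau^2).
\]
Plancherel's theorem gives
\begin{equation}\label{eq:Q}
 \mathcal Q(w)\leq-c\int|x|^{-\sigma-2}\bigl(|\nabla\dot w|^2+|x|^{-2}\dot w^2\bigr).
\end{equation}

Fix a smooth nondecreasing \(\chi\) with \(\chi=0\) on \([0,\frac12]\) and \(\chi=1\) on \([\frac34,\infty)\). For \(r<\frac14\), let \(\psi\) be the product of \(\chi(|x|/r)\) and a fixed radial cutoff between \(\B_{1/4}\) and \(\B_{1/2}\). Since \(\operatorname{div}(|x|^{-\sigma}x)=\alpha(p+1)|x|^{-\sigma}\), the equation gives
\[
 \mathcal I:=\int\psi^2|x|^{-\sigma}\dot u\,\Delta^2u=-\frac1{p+1}\int|x|^{1-\sigma}u^{p+1}\bigl[K(\psi^2)'+\psi^2\,\hat x\cdot\nabla K\bigr].
\]
The term with \(\nabla K\) is bounded uniformly in \(r\), by \eqref{eq:origin-log}.

Expand \(\mathcal I\) and \(\mathcal Q(\psi u)\) by \eqref{eq:rellich}, with \(X=\psi^2|x|^{-\sigma}x\) and \(X=|x|^{-\sigma}x\) respectively, and integrate the terms containing \(\alpha u\) by parts twice. The two integrands coincide where \(\psi\) is locally constant. On the two transition annuli we compare the terms quadratic in \(D^2u\) and estimate the others by \eqref{eq:GN}. This yields
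\[
 \mathcal I-\mathcal Q(\psi u)=\int|x|^{1-\sigma}(\psi^2)'\bigl(2\A(\hat x,\hat x)-\tfrac12\e\bigr)+O\bigl(C_u+\Lo(0,r)\bigr).
\]
Using \eqref{eq:equipartition} to replace \(Ku^{p+1}\) by \(\e\), we get
\begin{equation}\label{eq:Q-flux}
 \mathcal Q(\psi u)=\frac2\kappa\int_{\B_r}|x|^{1-\sigma}(\psi^2)'\,\St(\hat x,\hat x)+O\bigl(C_u+\Lo(0,r)\bigr).
\end{equation}

Define \(c_0>0\) and a profile by \(c_0\phi(s)=\int_s^\infty t^{-\sigma}(\chi^2)'(t)\,dt\). By \eqref{eq:pohozaev}, \eqref{eq:radial} and \eqref{eq:origin-log}, the integral in \eqref{eq:Q-flux} equals \(c_0\sigma\Theta(0,r)+O(C_u+\Lo(0,r))\). Thus \eqref{eq:Q}, \eqref{eq:E-Theta} and \eqref{eq:mass} give
\[
 E(0,r/2)+\int_{\B_{1/4}\setminus\B_r}|x|^{-\sigma-2}\bigl(|\nabla\dot u|^2+|x|^{-2}\dot u^2\bigr)\leq C_u+CE(0,r)^{1-\theta}.
\]
Iteration over dyadic radii bounds \(E(0,r)\), and \eqref{eq:dissipation} follows.
\end{proof}

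\section{Small mass and regularity}\label{sec:regularity}

In this section \(u\) is a stationary solution in \(\B_1\). This includes the rescalings of a solution of \eqref{eq:main} on balls compactly contained in \(\B_1\setminus\{0\}\). We repeatedly use the following consequence of interior \(W^{2m,q}\) estimates. If \(u\) is bounded on a ball, then on any smaller concentric ball its \(C^m\) norm is at most a constant times its \(L^1\) norm. The constant depends on the bound and on the radii.

\subsection{\texorpdfstring{\(\varepsilon\)}{Epsilon}-regularity}

Fix \(s=p+\frac12\) and \(\beta\in(\frac\alpha p,\alpha)\), and put \(Y(x,r)=r^{\alpha s-n}\int_{\B_r(x)}u^s\). The next lemma requires no information below the scale \(t_*\).

\begin{lemma}\label{lem:decay}
There are \(\vartheta\in(0,\frac12)\) and \(\varepsilon_*>0\) with the following property. Suppose that \(E(0,1)\leq1\), \(t_*\geq0\), and
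\[
 \int_{\B_\rho(x)\cap\B_1}u^p\leq\varepsilon_*\rho^{n-\alpha p}\quad\text{for all }x\in\B_{1/2},\ \rho>t_*.
\]
Then
\[
 Y(0,\vartheta)\leq\vartheta^{\beta s}Y(0,1)+Ct_*^{\alpha/2}E(0,1),\qquad N(0,\vartheta)\leq\vartheta^\beta N(0,1)+CY(0,1)^{p/s}.
\]
\end{lemma}
\begin{proof}
The second inequality follows from \eqref{eq:N-step} for every small fixed \(\vartheta\). For the first we use Hedberg's splitting \cite{Hed}. Take \(h\) from \eqref{eq:representation} on \(\B_1\); then \(|h|^s\leq CY(0,1)\) in \(\B_{1/2}\). Let \(\mathcal Mf\) be the maximal function of \(f\mathbf1_{\B_1}\), and let \(\eta>0\).

Suppose that \(x\in\B_{1/2}\) and \(0<u(x)<\eta t_*^{-\alpha}\). Then \(\rho=(\eta/u(x))^{1/\alpha}>t_*\), and splitting the potential at distance \(\rho\) gives
\[
 u\leq C\rho^{2m}\mathcal Mf+C\varepsilon_*\rho^{-\alpha}+|h|=C\eta^{p-1}u^{1-p}\mathcal Mf+C\varepsilon_*\eta^{-1}u+|h|
\]
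at \(x\). If \(C\varepsilon_*\leq\frac\eta2\), it follows that \(u^p\leq C\eta^{p-1}\mathcal Mf+C|h|^p\) there. Where \(u\geq\eta t_*^{-\alpha}\), we have \(u^s\leq\eta^{-1/2}t_*^{\alpha/2}u^{p+1}\). The maximal theorem in \(L^{s/p}\) now gives
\[
 Y(0,\vartheta)\leq C\bigl(\vartheta^{\alpha s}+\vartheta^{\alpha s-n}\eta^{\frac{(p-1)s}p}\bigr)Y(0,1)+\vartheta^{\alpha s-n}\eta^{-1/2}t_*^{\alpha/2}E(0,1).
\]
Choose \(\vartheta\), \(\eta\) and \(\varepsilon_*\) small, in this order.
\end{proof}

\begin{proposition}\label{prop:epsilon}
There is \(\varepsilon_0\in(0,1)\) such that \(E(0,1)\leq\varepsilon_0\) implies \(\|u\|_{C^m(\B_{1/2})}\leq CN(0,1)\).
\end{proposition}
\begin{proof}
We choose a small \(\varepsilon_1\) and then \(\varepsilon_0\), and claim that
\begin{equation}\label{eq:morrey}
 E(y,t)<\varepsilon_1\quad\text{whenever }0<t\leq\tfrac1{16},\ |y|\leq\tfrac12+\sqrt t.
\end{equation}
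Suppose not. Let \(t_0\) be the largest radius at which \eqref{eq:morrey} fails, and let \(y_0\) be a corresponding center. Since \(E(y,t)\leq t^{-2n}\varepsilon_0\), we may assume \(t_0\leq\frac1{32}\). By continuity, \(E(y_0,t_0)=\varepsilon_1\).

Let \(t_0\leq T\leq\frac1{16}\), so that \(E(y_0,T)\leq\varepsilon_1\). If \(x\in\B_T(y_0)\) and \(2t_0+2T^2<\rho\leq T\), then
\[
 |x|\leq\tfrac12+\sqrt{t_0}+T\leq\tfrac12+\sqrt\rho,
\]
and hence \(E(x,\rho)<\varepsilon_1\). For small \(\varepsilon_1\), Lemma~\ref{lem:decay} therefore applies on \(\B_T(y_0)\) with \(t_*=2\omega(T)\), where \(\omega(T)=\frac{t_0}T+T\). Radii larger than \(T\) are covered by the bound on \(E(y_0,T)\). Omitting the center \(y_0\), we have
\[
 Y(\vartheta T)\leq\vartheta^{\beta s}Y(T)+C\varepsilon_1\omega(T)^{\alpha/2},\qquad N(\vartheta T)\leq\vartheta^\beta N(T)+CY(T)^{p/s}.
\]
For small \(\varepsilon_0\), both \(Y(\frac1{16})\) and \(N(\frac1{16})\) are at most \(\varepsilon_1\). We iterate the first inequality and then the second, summing geometric series. For some \(c>0\) this gives
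\[
 Y(T)\leq C\varepsilon_1\omega(T)^c,\qquad N(T)\leq C\varepsilon_1^{p/s}\omega(T)^c,\qquad t_0\leq T\leq\tfrac1{16}.
\]
Thus \(\Lo(T)\leq C\varepsilon_1^{1+a}\omega(T)^{2\theta c}\), where \(a=\theta(\frac{2p}s-1)>0\). The integral of \(\omega^{2\theta c}\,\frac{dT}T\) over \([t_0,\frac1{16}]\) is bounded independently of \(t_0\). By \eqref{eq:E-Theta} and \eqref{eq:monotone},
\[
 \varepsilon_1=E(t_0)\leq C\Theta(2t_0)+C\Lo(2t_0)\leq C\varepsilon_0+C\varepsilon_1^{1+a}.
\]
This is false when \(\varepsilon_1\) and then \(\varepsilon_0\) are small, so \eqref{eq:morrey} holds.

Lemma~\ref{lem:decay} now applies with \(t_*=0\) on \(\B_T(y)\), for all \(y\in\B_{1/4}\) and \(T\leq\frac1{16}\). Hence \(Y(y,T)\leq CT^{\beta s}\) and
\[
 \int_{\B_T(y)}f\leq CT^{n-2m+\beta p-\alpha}.
\]
Since \(\beta p>\alpha\), \eqref{eq:representation} gives \(u\leq C\) in \(\B_{1/4}\). After decreasing \(\varepsilon_0\), we apply this conclusion to the balls \(\B_{1/4}(x)\), \(|x|\leq\frac34\). Then \(u\leq C\) in \(\B_{3/4}\), and the linear estimate finishes the proof.
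\end{proof}

\subsection{The case of nonintegral \texorpdfstring{\(\kappa\)}{kappa}}

We recall Marstrand's theorem \cite[Theorem~14.10]{Mat}. Let \(\mu\) be a Radon measure on \(\R^n\) and \(\sigma>0\). If \(\lim_{r\to0}r^{-\sigma}\mu(\B_r(x))\) exists and is positive and finite on a set of positive \(\mu\)-measure, then \(\sigma\) is an integer.

\begin{proposition}\label{prop:mass}
Suppose that \(\kappa\notin\mathbb Z\). There are \(c_*,L>0\), depending only on \(n,m,p\), such that
\[
 N(0,1)\leq c_*\bigl(1+E(0,1)\bigr)^{-L}\quad\Longrightarrow\quad\|u\|_{C^m(\B_{1/4})}\leq CN(0,1).
\]
\end{proposition}
\begin{proof}
For \(\Lambda\geq\varepsilon_0\), let \(\delta(\Lambda)\) be the largest \(\delta\in[0,1]\) with the following property: for every \(K\) as in \eqref{eq:K}, every stationary solution with \(E(0,1)\leq\Lambda\) and \(N(0,1)<\delta\) satisfies \(u\leq1\) in \(\B_{1/2}\). This function is nonincreasing, and \(\delta(\varepsilon_0)>0\) by Proposition~\ref{prop:epsilon}. It suffices to prove
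\begin{equation}\label{eq:doubling}
 \delta(2\Lambda)\geq c\,\delta(\Lambda),\qquad\Lambda\geq\varepsilon_0,
\end{equation}
since iteration then gives \(\delta(\Lambda)\geq c\Lambda^{-L}\).

If \eqref{eq:doubling} fails, there are \(\Lambda_i\geq\varepsilon_0\) and stationary solutions \(u_i\), with coefficients \(K_i\), such that
\[
 E_i(0,1)\leq2\Lambda_i,\qquad N_i(0,1)<\frac{\delta(\Lambda_i)}i,\qquad \|u_i\|_{L^\infty(\B_{1/2})}>1.
\]
Along a subsequence, \(\Lambda_i^{-1}\e_i\,dx\) converges weakly in \(\B_1\) to a finite measure \(\mu\). Moreover \(\Lambda_i^{-1}\Lo_i(x,r)\to0\), uniformly for \(r\) bounded away from zero. By \eqref{eq:equipartition}, the measures \(\Lambda_i^{-1}K_iu_i^{p+1}dx\) also converge to \(\mu\). Pass to the limit in \eqref{eq:monotone}, and then let the profile increase to \(\mathbf1_{[0,1)}\). We find that \(\exp(Cr)r^{-\sigma}\mu(\B_r(x))\) is nondecreasing for \(r<1-|x|\). The density
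\[
 \varrho(x)=\lim_{r\to0}r^{-\sigma}\mu(\B_r(x))
\]
therefore exists and is finite at every \(x\in\B_1\).

Suppose that \(\varrho(x)<\frac13\), and fix a small \(r\) with \(r^{-\sigma}\mu(\overline{\B_r(x)})<\frac13\). For large \(i\),
\[
 E_i(x,r)\leq\Lambda_i,\qquad N_i(x,r)\leq r^{\alpha-n}N_i(0,1)<\delta(\Lambda_i).
\]
The definition of \(\delta(\Lambda_i)\) gives \(u_i\leq r^{-\alpha}\) in \(\B_{r/2}(x)\). Hence \(u_i\to0\) in \(C^m(\B_{r/4}(x))\), and \(x\notin\operatorname{supp}\mu\).

Thus \(\frac13\leq\varrho<\infty\) on the support of \(\mu\) in \(\B_1\). Since \(\sigma\notin\mathbb Z\), Marstrand's theorem gives \(\mu=0\). The preceding paragraph then applies at every point, so \(u_i\to0\) uniformly on \(\B_{1/2}\). This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lower}, \ref{thm:two-sided} and \ref{thm:stationary}}\label{sec:proofs}

For a solution of \eqref{eq:main}, we have established \eqref{eq:pohozaev} across the origin only for the fields \(\psi x\). We therefore apply Proposition~\ref{prop:mass} on annuli.

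\begin{lemma}\label{lem:removable}
Suppose that \(\kappa\notin\mathbb Z\). There are \(c_1,r_1>0\) such that, if \(u\) satisfies \eqref{eq:main} and
\begin{equation}\label{eq:small}
 N(0,r)\leq c_1\bigl(1+E(0,r)\bigr)^{-L}
\end{equation}
for one \(r\leq r_1\), then the singularity is removable.
\end{lemma}
\begin{proof}
For small \(c_1\), Proposition~\ref{prop:mass} applies on \(\B_{r/8}(x)\) whenever \(\frac r4\leq|x|\leq\frac r2\). Thus
\begin{equation}\label{eq:annulus}
 r^{\alpha+i}|D^iu|\leq CN(0,r)\quad\text{for }\tfrac r4\leq|x|\leq\tfrac r2,\ 0\leq i\leq m.
\end{equation}
By Proposition~\ref{prop:finite}, we may take \(\psi=\phi(2|x|/r)\) and \(X=\psi x\) in \eqref{eq:equipartition} and \eqref{eq:pohozaev}. With \eqref{eq:radial} and \eqref{eq:annulus}, they give
\[
 \int\psi u^{p+1}\leq2\int\psi\e+Cr^\sigma N(0,r)^2,\qquad \sigma\int\psi\e\leq Cr\int\psi u^{p+1}+Cr^\sigma N(0,r)^2.
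\]
For small \(r_1\) it follows that \(E(0,r/4)\leq CN(0,r)^2\). By \eqref{eq:N-step}, for \(\vartheta\leq\frac18\),
\[
 N(0,\vartheta r)\leq C\vartheta^\alpha N(0,r)+C_\vartheta N(0,r)^{\frac{2p}{p+1}},\qquad E(0,\vartheta r)\leq C_\vartheta N(0,r)^2.
\]
Choose \(\vartheta\) with \(2C\vartheta^\alpha\leq\vartheta^\beta\leq2^{-L}\). Since \(\frac{2p}{p+1}>1\), we can decrease \(c_1\) so that
\[
 N(0,\vartheta r)\leq\vartheta^\beta N(0,r),\qquad E(0,\vartheta r)\leq1.
\]
Then \eqref{eq:small} holds at \(\vartheta r\), and the argument repeats. We obtain \(N(0,t)\leq C_ut^\beta\) and \(E(0,t)\leq C\) for small \(t\).

In particular, \eqref{eq:small} and \eqref{eq:annulus} hold at all small radii, so \(u\leq C_u|x|^{\beta-\alpha}\) near zero. Since \((\alpha-\beta)p<2m\), \eqref{eq:representation} shows that \(u\) is bounded near zero. Elliptic regularity gives the \(C^{2m}\) extension.
\end{proof}

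\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:removable}, \eqref{eq:small} fails for every \(r\leq r_1\). With \eqref{eq:origin-log} and \(N^p\leq CM\), this gives
\begin{equation}\label{eq:mass-lower}
 \int_{\B_r}f\geq c_ur^{n-\alpha p}|\log r|^{-\gamma},\qquad\gamma=\frac{pL}\theta,
\end{equation}
for small \(r\). If \(m=2\), Proposition~\ref{prop:biharmonic} allows \(\gamma=0\). Differentiating \eqref{eq:representation} on \(\B_{1/2}\), we have, for \(0\leq j\leq m-1\) and \(0<|x|<\frac14\),
\[
 (-\Delta)^ju(x)=G_{m-j}*(f\mathbf1_{\B_{1/2}})(x)+(-\Delta)^jh(x)\geq c|x|^{2m-2j-n}\int_{\B_{|x|}}f-C_u.
\]
Now \eqref{eq:mass-lower} and \(\alpha p=\alpha+2m\) give \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
The range of \(p\) is exactly \(0<\sigma<1\), so the lower bound follows from Theorem~\ref{thm:lower}. Suppose that \(r_i=|x_i|\to0\) and \(r_i^\alpha u(x_i)\to\infty\). We may assume \(x_i/r_i\to\omega\in\mathbb S^{n-1}\). Put \(u_i=r_i^\alpha u(r_i\,\cdot)\) and \(K_i=K(r_i\,\cdot)\).

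By Proposition~\ref{prop:biharmonic}, the energies of \(u_i\) on \(\B_2\) are bounded, and \(\dot u_i\to0\) in \(H^1_{\rm loc}(\B_2\setminus\{0\})\). Along a subsequence,
\[
 u_i\rightharpoonup u_\infty\ \text{in }L^{p+1}(\B_2),\qquad \Bigl(\frac12\e_i-\frac{K_iu_i^{p+1}}{p+1}\Bigr)dx\rightharpoonup\mathcal J,
\]
where \(\dot u_\infty=0\) and \(\mathcal J\) is a finite signed measure. Test the equation with \(\psi\dot u_i\), where \(\psi\in C_c^\infty(\B_2\setminus\{0\})\). This gives
\[
 \int\psi\,D^2u_i\cdot D^2\dot u_i=\int\psi K_iu_i^p\dot u_i+o(1).
\]
We have \(D^2u_i\cdot D^2\dot u_i=\frac12(x\cdot\nabla+\kappa)\e_i\) and \(u_i^p\dot u_i=\frac1{p+1}(x\cdot\nabla+\kappa)u_i^{p+1}\). Since \(|\nabla K_i|\leq r_i\), we conclude that \(\int(x\cdot\nabla\psi+\sigma\psi)\,d\mathcal J=0\).

Thus, away from zero, both \(\mathcal J\) and \(u_\infty^{p+1}dx\) are products of \(\rho^{\sigma-1}d\rho\), \(\rho=|x|\), with finite measures on the sphere. Their total variations on \(\B_t(\omega)\) are at most \(C_ut\) for \(t\leq\frac14\). In particular,
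\[
 \lim_{i\to\infty}N_i(\omega,t)\leq C_ut^{\frac{1-\sigma}{p+1}},
\]
while \eqref{eq:log} gives \(E_i(\omega,t)\leq C_u|\log t|^{1/\theta}\). By \eqref{eq:equipartition},
\[
 \limsup_{i\to\infty}\Theta_i(\omega,t)\leq Ct^{-\sigma}|\mathcal J|(\B_t(\omega))+C\limsup_{i\to\infty}\Lo_i(\omega,t).
\]
Together with \eqref{eq:E-Theta}, these bounds yield
\[
 \limsup_{i\to\infty}E_i(\omega,t/2)\leq C_u\Bigl(t^{1-\sigma}+|\log t|^{1/\theta}\,t^{\frac{2\theta(1-\sigma)}{p+1}}\Bigr).
\]
For a fixed small \(t\) this is less than \(\varepsilon_0\). Proposition~\ref{prop:epsilon} then bounds \(u_i\) near \(\omega\), which contradicts \(u_i(x_i/r_i)\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
We may assume that the given singular point is zero and that \eqref{eq:K} holds. Let \(x_0\in\Sigma\cap\B_{1/4}\). For \(r\leq\frac14\), Proposition~\ref{prop:mass} gives \(N(x_0,r)>c_*(1+E(x_0,r))^{-L}\). By \eqref{eq:log}, estimate \eqref{eq:mass-lower} holds on \(\B_r(x_0)\), uniformly in \(x_0\). For small \(x\notin\Sigma\), take \(r=d(x)\) and a nearest point \(x_0\in\Sigma\). The last step of the proof of Theorem~\ref{thm:lower} then gives the assertion with \(\gamma'=pL/\theta\).
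\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

\subsection{The ansatz}

Let \(\kappa=k\) be an integer, so that \(2m<k<n\) and \(\alpha=\frac{k-2m}2\in\{\frac12,1,\frac32,\ldots\}\). Write \(x=(y,z)\in\R^{n-k}\times\R^k\). Fix a large multiple \(q\) of four; constants may now depend on \(q\). We work near the origin and set
\[
 \lambda=|y|^q,\qquad t=(\lambda^2+|z|^2)^{1/2},\qquad U=a_0\lambda^\alpha t^{-2\alpha}.
\]
Here \(a_0>0\) is the constant for which \(U(y,\cdot)\) is the standard bubble in \(\R^k\), so that \((-\Delta_z)^mU=U^p\). Both \(\lambda\) and \(\lambda^\alpha\) are polynomials, and \(U\) is smooth away from the origin. With \(\simeq\) denoting comparability,
\begin{equation}\label{eq:t}
 t\simeq|z|+|x|^q,\qquad t\leq C|x|,\qquad U^{p-1}=C\lambda^{2m}t^{-4m},\qquad U\leq Ct^{-\alpha}.
\end{equation}

The background is a radial solution \(b(z)\) of \((-\Delta)^mb=b^p\) near \(z=0\). It is the fixed point of
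\[
 b=|z|^2+(-1)^mJ^m(b^p),\qquad Jg(r)=\int_0^r\tau^{1-k}\int_0^\tau s^{k-1}g(s)\,ds\,d\tau,
\]
which is a contraction on \(\{|b-r^2|\leq\frac12r^2\}\) for \(r=|z|\) in a short interval. We use here that \(\Delta^m|z|^2=0\), since \(m\geq2\). Then
\begin{equation}\label{eq:b}
 b\simeq|z|^2,\qquad|\nabla b|\leq C|z|,\qquad\Delta b\to2k\quad(z\to0).
\end{equation}

The correction will be measured by the weight
\[
 W=|x|^\mu t^{-\nu},\qquad(\mu,\nu)=\begin{cases}(q\alpha-\frac74,\ 2\alpha-\frac32),&\alpha\geq1,\\[1mm](\frac q2+1,\ \frac1{2q}),&\alpha=\frac12.\end{cases}
\]
In both cases \(0<\nu<k-2m\), and \(\mu-\nu\) is positive and not an integer.

\begin{lemma}\label{lem:ansatz}
There is a function \(V\), smooth away from the origin, with \(V=0\) if \(\alpha\geq1\) and
\begin{equation}\label{eq:V}
 |D^iV|\leq C|x|^{\frac q2-2}t^{1-i},\qquad i=0,1,2,
\end{equation}
if \(\alpha=\frac12\), such that \(\mathcal E=(-\Delta)^m(U+V)-U^p\) satisfies
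\begin{equation}\label{eq:error}
 |\mathcal E|+(U+b)^{p-1}|V|+|(U+b)^p-U^p-b^p|\leq C|x|^{\frac1{2q}}\,Wt^{-2m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:positive}
 |V|+W\leq C|x|(U+b).
\end{equation}
\end{lemma}
\begin{proof}
Let \(\epsilon=\min\{1,p-1\}\). Then \(\epsilon(\alpha+2)\geq2\). Distinguishing \(U\geq b\) from \(U\leq b\), and using \eqref{eq:t}, we get
\begin{equation}\label{eq:interaction}
 |(U+b)^p-U^p-b^p|\leq CU(U^{p-1-\epsilon}b^\epsilon+b^{p-1})\leq CUt^{2-2m}\leq C|x|^{q\alpha}t^{2-2\alpha-2m}.
\end{equation}

Suppose first that \(\alpha\geq1\). Each derivative of \(U\) in \(y\) costs at most \(C/|y|\), and each derivative in \(z\) at most \(C/t\). Therefore
\[
 |\mathcal E|\leq C\sum_{j=1}^m|y|^{q\alpha-2j}t^{2j-2\alpha-2m}\leq C|x|^{q\alpha-2}t^{2-2\alpha-2m}\leq C|x|^{\frac14}Wt^{-2m}.
\]
The same bound covers \eqref{eq:interaction}, and \eqref{eq:error} follows.

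Now let \(\alpha=\frac12\), so that \(k=2m+1\), and put \(\rho(y)=|y|^{q/2}\). For a parameter \(\tau\geq0\), consider
\[
 \mathcal V(y,z,\tau)=\sum_{i=0}^{q/4}a_i\,\Delta^i\rho(y)\,(\tau+|z|^2)^{i-\frac12}.
\]
For fixed \(\tau\), we have \((-\Delta)^m\mathcal V=\sum_{i=0}^{q/4}\Delta^i\rho\,P_i(z,\tau)\). Each \(P_i\) is a linear combination of the functions \(\tau^l(\tau+|z|^2)^{i-\frac12-m-l}\), \(l\geq0\). The coefficient with \(l=0\) is linear in \(a_0,\ldots,a_i\), and \(a_i\) enters it with the factor
\[
 (-1)^m\prod_{j=0}^{m-1}(2i-1-2j)(2i+2m-2-2j).
\]
This factor is nonzero for \(i\geq1\). We choose \(a_1,a_2,\ldots\) successively so that these coefficients vanish, and define \(V\) by \(U+V=\mathcal V(y,z,\lambda^2)\). Then \eqref{eq:V} holds.

At \(\tau=\lambda^2\) we have \(\rho P_0=U^p\), and \(|P_i|\leq C\lambda^2t^{2i-3-2m}\) for \(i\geq1\). In the remaining terms of \(\mathcal E\), at least one derivative falls on \(\lambda^2\), which also produces a factor \(\lambda^2/t^2\). Every term of \(\mathcal E\) is thus bounded by
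\[
 C|y|^{\frac q2-2l}\lambda^2t^{2l-3-2m}\quad\text{for some }1\leq l\leq\tfrac q4+m.
\]
Since \(\lambda^2/t\leq|y|^q\) and \(t\leq C|x|\), we get \(|\mathcal E|\leq C|x|^{\frac{3q}2-2}t^{-2m}\). By \eqref{eq:t} and \eqref{eq:V},
\[
 (U+b)^{p-1}|V|\leq C\bigl(|x|^{\frac{3q}2-2}+|x|^{\frac q2+2m-1}\bigr)t^{-2m}.
\]
These two bounds and \eqref{eq:interaction} are at most \(C|x|^{\frac q2+1}t^{-2m}\leq C|x|^\nu Wt^{-2m}\). This proves \eqref{eq:error}.

It remains to prove \eqref{eq:positive}. If \(|z|\geq|x|^2\), then \(|V|+W\leq C|x|^5\leq C|x|b\), because \(q\) is large. If \(|z|\leq|x|^2\), then \(|y|\simeq|x|\), \(t\leq C|x|^2\), and
\begin{equation}\label{eq:ratios}
 \frac{|V|}U\leq\frac{Ct^2}{|x|^2},\qquad\frac WU\leq\begin{cases}C|x|^{-7/4}t^{3/2},&\alpha\geq1,\\ C|x|\,t^{1-\nu},&\alpha=\frac12.\end{cases}
\end{equation}
All these ratios are at most \(C|x|\).
\end{proof}

\subsection{The equation for the correction}

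Let \(T(x,x')\) be the Taylor polynomial of \(G(\cdot-x')\) at \(x=0\) of degree \(\ell=\lfloor\mu-\nu\rfloor\). It is polyharmonic in \(x\). For a small \(r_*>0\), define
\[
 \mathcal Tg(x)=\int_{\B_{r_*}}\bigl[G(x-x')-T(x,x')\bigr]g(x')\,dx'.
\]

\begin{lemma}\label{lem:potential}
If \(|g|\leq Wt^{-2m}\), then \(\mathcal Tg\) is continuous in \(\B_{r_*}\setminus\{0\}\) and satisfies \((-\Delta)^m\mathcal Tg=g\) and \(|\mathcal Tg|\leq CW\) there. The constant is independent of \(r_*\).
\end{lemma}
\begin{proof}
Since \(\nu+2m<k\), the integral of \(|g|\) over \(\{s\leq|x'|\leq2s\}\) is at most \(Cs^{n+\mu-\nu-2m}\). For \(|x'|\geq2|x|\), the kernel is bounded by \(C|x|^{\ell+1}|x'|^{2m-n-\ell-1}\). For \(|x'|\leq2|x|\), we have \(|T|\leq C|x|^\ell|x'|^{2m-n-\ell}\). For \(|x'|\leq\frac12|x|\), we have \(G(x-x')\leq C|x|^{2m-n}\). Because \(\ell<\mu-\nu<\ell+1\), dyadic summation bounds these three contributions by \(C|x|^{\mu-\nu}\leq CW\).

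There remains the contribution of \(G(x-x')\) for \(\frac12|x|\leq|x'|\leq2|x|\). After integration in \(y'\in\R^{n-k}\), it is at most
\[
 C|x|^\mu\int_{\R^k}|z-z'|^{2m-k}(|z'|+|x|^q)^{-\nu-2m}\,dz'\leq C|x|^\mu(|z|+|x|^q)^{-\nu}\leq CW,
\]
since \(0<\nu<k-2m\). The other assertions follow from the local boundedness of \(g\) away from zero.
\end{proof}

Let \(\chi_0\) be a smooth cutoff equal to one on \([0,1]\) and to zero on \([2,\infty)\). For \(R\geq1\), put \(\chi=\chi_0(|z|/(R\lambda))\), with \(\chi=0\) when \(y=0\). This function is smooth away from the origin. We seek \(u=U+V+b+\varphi\) with
\begin{equation}\label{eq:fixed}
 \varphi=\mathcal T\bigl[-\mathcal E+(1-\chi)(u^p-U^p-b^p)\bigr].
\end{equation}
We work in the set of continuous functions on \(\B_{r_*}\setminus\{0\}\) with \(|\varphi|\leq W\), which is complete for the norm \(\sup|\varphi|/W\).

For small \(r_*\), \eqref{eq:positive} gives \(\frac12(U+b)\leq u\leq\frac32(U+b)\) on this set. In particular \(u>0\). By \eqref{eq:t},
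\[
 (1-\chi)(U+b)^{p-1}\leq C(R^{-2m}+r_*^{2m})\,t^{-2m}.
\]
By Lemmas~\ref{lem:ansatz} and \ref{lem:potential} and the mean value theorem, the right side of \eqref{eq:fixed} has norm and Lipschitz constant at most \(C(R^{-2m}+r_*^{1/(2q)})\). We fix \(R\) large and \(r_*\) small. The contraction mapping principle then gives a solution \(\varphi\).

Elliptic regularity gives \(u\in C^{2m}(\B_{r_*}\setminus\{0\})\). On \(\B_{ct}(x)\), both \(t\) and \(W\) are comparable to their values at \(x\). Interior estimates on these balls yield
\begin{equation}\label{eq:phi}
 |D^i\varphi|\leq CWt^{-i}\quad\text{in }\B_{r_*/2}\setminus\{0\},\qquad i=0,1,2.
\end{equation}

\subsection{The coefficient and the behavior at zero}

By \eqref{eq:fixed}, \((-\Delta)^mu=Ku^p\), where
\[
 K=1+\chi\Bigl(\frac{U^p+b^p}{u^p}-1\Bigr)=1+\chi\Bigl(\frac{1+(b/U)^p}{(1+(V+b+\varphi)/U)^p}-1\Bigr).
\]
On the support of \(\chi\), near zero, we have \(t\simeq\lambda\) and \(|y|\simeq|x|\), with constants depending on the fixed \(R\). There \eqref{eq:b} and \eqref{eq:ratios} give
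\[
 |V|+b+W\leq C|x|^{1/2}\lambda U.
\]
By \eqref{eq:b}, \eqref{eq:V} and \eqref{eq:phi}, the gradients of \(V\), \(b\) and \(\varphi\) are at most \(C|x|^{1/2}U\) on the same set. Also \(|\nabla\chi|+|\nabla U|/U\leq C/\lambda\). Hence
\[
 |K-1|\leq C|x|^{1/2}\lambda,\qquad|\nabla K|\leq C|x|^{1/2}.
\]
So \(K\) extends to a \(C^1\) function near the origin, with \(K(0)=1\).

As \(y\to0\), we have \(u(y,0)\geq\frac12a_0|y|^{-q\alpha}\to\infty\), so the singularity is nonremovable. On \(\{y=0\}\) we have \(t=|z|\). There the functions \(U,V,\varphi\) and their second derivatives tend to zero as \(z\to0\), by \eqref{eq:V} and \eqref{eq:phi}. Thus \eqref{eq:b} gives
\[
 u(0,z)\to0,\qquad(-\Delta u)(0,z)\to-2k\qquad(z\to0).
\]
Finally, replace \(u\) and \(K\) by \(r^\alpha u(r\,\cdot)\) and \(K(r\,\cdot)\). For small \(r\), these satisfy \eqref{eq:main} with \(K>0\) and \(\|K-1\|_{C^1(\B_1)}<\varepsilon\), and the last limit becomes \(-2kr^{\alpha+2}<0\). This proves Theorem~\ref{thm:counter}.\qed

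\medskip
\noindent\textbf{Remark.}
Two questions are not answered here. The first is whether \eqref{eq:target} can fail with \(K\equiv1\) when \(\kappa\) is an integer smaller than \(n\). By Theorem~\ref{thm:counter}, a proof that it cannot fail would have to break down under small \(C^1\) perturbations of \(K\). The second is whether the logarithm in \eqref{eq:lower} is needed when \(m\geq3\).

\end{document}
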